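\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\usepackage[bookmarks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{{\mathcal D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{One-dimensional symmetry of Bloch walls with large angle or without backflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bloch walls in an easy-plane ferromagnet are modelled by maps $m\colon\R\times\R/\ell\Z\to\Sp^2$ with divergence-free in-plane part, which connect two states $(\cos\theta,\pm\sin\theta,0)$ and minimize
\begin{align*}
\int |\nabla m|^2+m_3^2\,.
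\end{align*}
Ignat and Merlet conjectured that the one-dimensional wall, of energy $4\sin^2\theta$ per unit length, is optimal. They proved this for $180^\circ$ walls, and showed that their entropy method cannot prove it in general. We prove the conjecture, and uniqueness of the minimizer, for all wall angles in a neighbourhood of $180^\circ$. For every other angle we prove the same conclusions among configurations without backflow, that is, with $m_1\geq 0$. The second result relies on a nonlocal calibration, obtained by solving a convex minimization problem along each streamline. Both results hold for every period $\ell$. The case where the angle is not close to $180^\circ$ and $m_1$ changes sign is not covered.
\end{abstract}

\section{Introduction}

Given a period $\ell>0$, let $\Omega=\R\times\R/\ell\Z$, with coordinates $(x,y)$. We study the energy
\begin{align*}
E(m)=\int_\Omega \big(|\nabla m|^2+m_3^2\big)\,dx\,dy
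\end{align*}
of maps $m\in H^1_{\mathrm{loc}}(\Omega;\R^3)$ which satisfy
\begin{align}\label{eq:constraint}
|m|=1\quad\text{and}\quad \partial_x m_1+\partial_y m_2=0\qquad\text{a.e. in }\Omega\,.
\end{align}
In micromagnetics, the two terms of $E$ are the exchange and anisotropy energies of an easy-plane material, and the divergence constraint expresses the absence of magnetic charges. For $\theta\in(0,\pi/2]$ we set
\begin{align*}
c=\cos\theta,\qquad \sigma=\sin\theta,\qquad m^\pm=(c,\pm\sigma,0)\,,
\end{align*}
and denote by $X_\theta$ the set of finite-energy maps satisfying \eqref{eq:constraint} and
\begin{align*}
\lim_{x\to\pm\infty}\frac1\ell\int_0^\ell m(x,y)\,dy=m^\pm\,.
\end{align*}
These are the walls of angle $2\theta$. Among those which do not depend on $y$, the energy is minimized by the Bloch wall
\begin{align*}
m_\theta(x)=\Big(c,\ \sigma\tanh x,\ \frac{\sigma}{\cosh x}\Big),\qquad E(m_\theta)=4\sigma^2\ell\,,
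\end{align*}
and by its images under translations in $x$ and under the reflection $m_3\mapsto-m_3$. We call these maps the one-dimensional Bloch walls.

Ignat and Merlet \cite{IM11} studied the sharp interface limit of this model, with the divergence constraint replaced by a strong penalization; see also the survey \cite[\S6.2]{ignat12}. They conjectured that a wall costs $|m^+-m^-|^2$ per unit length, so that no two-dimensional pattern does better than $m_\theta$. In the present setting their conjecture reads
\begin{align}\label{eq:conj}
E(m)\geq 4\sigma^2\ell\qquad\text{for all }m\in X_\theta\text{ and all }\ell>0\,.
\end{align}
The corresponding statement is false in several neighbouring models, where cross-tie or zigzag patterns are cheaper than one-dimensional walls \cite{ARS02,IMo12}. In support of \eqref{eq:conj}, the quadratic line energy is lower semicontinuous \cite{IM12}, and a lower bound of the right order, with a smaller constant, holds for all angles \cite{IM11}. The sharp constant is obtained in \cite{IM11} in particular cases, which include $\theta=\pi/2$. We know of no other angle for which \eqref{eq:conj} has been established.

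These bounds come from entropies, that is, from vector fields $\Phi$ such that $\dv\Phi(m)$ is controlled pointwise by the energy density, up to a null Lagrangian. The method goes back to \cite{JK00,DKMO01}, and it is the basis of the general symmetry criteria in \cite{IMon20,IMo25}. It is shown in \cite{IM11}, however, that the entropies considered there cannot give the constant in \eqref{eq:conj} for all angles.

Our first result is that entropies do suffice when the angle is large.

\begin{thm}\label{t:large}
There exists $\theta_1<\pi/2$ with the following property. For all $\theta\in[\theta_1,\pi/2]$, $\ell>0$ and $m\in X_\theta$ we have $E(m)\geq4\sigma^2\ell$, with equality only if $m$ is a one-dimensional Bloch wall.
\end{thm}

Our second result concerns all angles. The component $m_1$ of a map $m\in X_\theta$ has mean value $c\geq0$ on every line parallel to the wall. We say that $m$ has no backflow if $m_1\geq0$ almost everywhere.

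\begin{thm}\label{t:main}
Let $\theta\in(0,\pi/2]$ and $\ell>0$. If $m\in X_\theta$ has no backflow, then $E(m)\geq 4\sigma^2\ell$, with equality only if $m$ is a one-dimensional Bloch wall.
\end{thm}

Theorem~\ref{t:main} involves no smallness or monotonicity assumption. The map $m$ may take any value in a hemisphere, the wall may be curved, and any number of secondary walls may be present. In particular, $m_\theta$ minimizes $E$ among all $m\in X_\theta$ with $\|m-m_\theta\|_{L^\infty}\leq\cos\theta$, whatever the period. We do not prove \eqref{eq:conj} in full: the case where $\theta<\theta_1$ and $m_1$ changes sign is left open.

\medskip

Let us explain how Theorem~\ref{t:main} is obtained. Write $m=(a,b,v)$ and $w=2b^2+v^2$. The starting point is a decomposition of the energy into squares. Two of them are the derivatives of $a$ and $b$ along the streamlines of $(a,b)$, and two others control the productions of the two cubic entropies of Jin and Kohn \cite{JK00}. The first production is tested against the constant $\sigma$. The second has to be tested against $cT$, where $T$ is a weight going from $-1$ to $1$ across the wall. For $m_\theta$ the right weight is $\tanh x$, but in general it must follow the unknown position and width of the wall.

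Without backflow, the streamlines are graphs over the $x$-axis, labelled by the stream function $t$. In the coordinates $(x,t)$ the second production becomes
\begin{align*}
\partial_x w-4\,\partial_t b\,.
\end{align*}
The term $T\partial_xw$ only involves one streamline at a time, whereas $T\partial_tb$ is not controlled by the energy. We therefore choose $T(\cdot,t)$ as the minimizer of a convex functional in which $b(\cdot,t)$ enters only through $\int Tb\,dx$. Then $\int T\partial_tb\,dx$ is a multiple of the derivative of the minimal value, and it disappears after integration over a period. What remains is an inequality on each streamline, which we prove with an explicit calibration.

Integral curves attached to $m$ were already used to prove the optimality of N\'eel walls in \cite{DKO06,IO08}. There one follows a curve orthogonal to the magnetization, which runs along the wall. Here we use the whole family of curves which cross it.

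\section{Entropy productions and exchange energy}\label{s:identity}

This section contains the decomposition of the energy on which both theorems rest. Throughout the paper we write
\begin{align*}
m=(a,b,v),\qquad u=(a,b),\qquad w=2b^2+v^2=1+b^2-a^2\,.
\end{align*}
Subscripts $x$, $y$, $t$ denote derivatives, and $\dot h=u\cdot\nabla h$ is the derivative of a function $h$ along streamlines. The Jin--Kohn entropies, extended to the sphere, are
\begin{align*}
\Sigma_1(m)=\big(2b(1-a^2),\,2a(1-b^2)\big),\qquad \Sigma_2(m)=\big(aw,\,bw-4b\big)\,.
\end{align*}
We also set
\begin{align*}
p=(b_x+a_y,\ a_x-b_y,\ v_x,\ v_y)\in\R^4\,,
\end{align*}
and introduce the orthonormal basis of $\R^4$ given by
\begin{align*}
&\xi_1=(v,0,-b,-a),\qquad \xi_2=(0,v,-a,b),\\
&\xi_3=(a,-b,0,v),\qquad \xi_4=(b,a,v,0)\,.
\end{align*}

\begin{prop}\label{p:identity}
Let $m\in X_\theta$ and $q_j=p\cdot\xi_j$. Then
\begin{align}\label{eq:Ep}
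E(m)=\int_\Omega \big(|p|^2+v^2\big)=\int_\Omega\big(\dot a^2+\dot b^2+q_1^2+q_2^2+v^2\big)\,,
\end{align}
and
\begin{align}\label{eq:prod}
2vq_1=\dv\Sigma_1(m),\qquad 2vq_2=\dv\Sigma_2(m)=\dot w-4b_y\,.
\end{align}
As a consequence,
\begin{align}\label{eq:reduced}
E(m)\geq 4\sigma^4\ell+\int_\Omega \dot a^2+\int_\Omega\big(\dot b^2+q_2^2+c^2v^2\big)\,.
\end{align}
\end{prop}

The behaviour at infinity is handled by the following elementary facts.

\begin{lem}\label{l:infinity}
Let $m\in X_\theta$. Then $\int_0^\ell a(x,y)\,dy=c\ell$ for all $x$, and $m(x,\cdot)\to m^\pm$ in $L^2(0,\ell)$ as $x\to\pm\infty$. Moreover $\int_\Omega\det\nabla u=0$, and
\begin{align}\label{eq:flux}
\int_\Omega\dv\Phi(m)=\ell\,\big(\Phi_1(m^+)-\Phi_1(m^-)\big)
\end{align}
for any $\Phi\in C^1(\R^3;\R^2)$ such that $\dv\Phi(m)\in L^1(\Omega)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:infinity}]
The mean value of $a(x,\cdot)$ is constant since $\dv u=0$. By Poincar\'e's inequality, the $H^1$ norm of $m-m^\pm$ on $(x-1,x+1)\times\R/\ell\Z$ tends to zero as $x\to\pm\infty$. This gives the convergence of the traces, and \eqref{eq:flux} follows. Finally, for $\zeta\in C^1_c(\R)$ we have
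\begin{align*}
\Big|\int_\Omega\zeta(x)\det\nabla u\,\Big|=\Big|\int_\Omega\zeta'(x)\,(a-c)\,b_y\Big|
\leq \frac{\ell}{2\pi}\|\zeta'\|_\infty\|a_y\|_{L^2}\|b_y\|_{L^2}\,,
\end{align*}
and we let $\zeta$ increase to $1$ with $\|\zeta'\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:identity}]
We have $|\nabla m|^2=|p|^2+2\det\nabla u$, so the first equality in \eqref{eq:Ep} follows from Lemma~\ref{l:infinity}. Using $a_x=-b_y$ and $v\nabla v=-a\nabla a-b\nabla b$, we compute
\begin{align*}
q_3&=ab_x+(aa_y+vv_y)+2bb_y=\dot b\,,\\
q_4&=ba_y+(bb_x+vv_x)+2aa_x=\dot a\,,\\
2vq_1&=2(1-a^2)\,b_x+2(1-b^2)\,a_y\,,\\
2vq_2&=2ab\,(b_x-a_y)+\big(2(a^2+b^2)-4\big)\,b_y\,.
\end{align*}
The first two lines give the second equality in \eqref{eq:Ep}. The last two are the expanded forms of $\dv\Sigma_1(m)$ and $\dot w-4b_y$, which proves \eqref{eq:prod}. To obtain \eqref{eq:reduced}, we write $v^2=\sigma^2v^2+c^2v^2$ and note that
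\begin{align*}
\int_\Omega\big(q_1^2+\sigma^2v^2\big)\geq\sigma\int_\Omega\dv\Sigma_1(m)=4\sigma^4\ell\,,
\end{align*}
by \eqref{eq:flux}.
\end{proof}

In both theorems, the equality case will be reduced to the next statement.

\begin{lem}\label{l:1d}
If $m\in X_\theta$ and $a\equiv c$, then $E(m)\geq4\sigma^2\ell$, with equality only if $m$ is a one-dimensional Bloch wall.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:1d}]
We have $b_y=-a_x=0$, hence $vv_y=0$. Since $\nabla v=0$ a.e.\ on $\{v=0\}$, the map $m$ does not depend on $y$. Writing $(b,v)=\sigma(\cos\vartheta,\sin\vartheta)$, we find
\begin{align*}
E(m)=\sigma^2\ell\int_\R\big(\vartheta_x^2+\sin^2\vartheta\big)\,dx\geq 2\sigma^2\ell\int_\R|(\cos\vartheta)_x|\,dx\geq4\sigma^2\ell\,.
\end{align*}
Equality forces $(\cos\vartheta)_x=\sin^2\vartheta$, and therefore $\cos\vartheta=\tanh(x-x_0)$ for some $x_0\in\R$.
\end{proof}

\section{Walls of large angle}\label{s:large}

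For $\theta=\pi/2$ the entropy $\Sigma_1$ gives the sharp bound. It cannot be perturbed directly, because the inequality $\dv\Sigma_1(m)\leq2|v||p|$ is sharp at every point of the sphere. We construct polynomial entropies for which the corresponding inequality is strict away from the circle $\{a=c\}$.

\begin{prop}\label{p:entropy}
There exists $\theta_1<\pi/2$ such that, for each $\theta\in[\theta_1,\pi/2]$, there are polynomial maps $\Phi\colon\R^3\to\R^2$ and $\Lambda\colon\R^3\to\R^4$ satisfying
\begin{align}\label{eq:Lambda}
\Phi_1(m^\pm)=\pm2\sigma^2,\qquad |\Lambda(a,b,v)|^2\leq1-\tfrac18(a-c)^2\quad\text{on }\Sp^2\,,
\end{align}
and $\dv\Phi(m)=2v\,\Lambda(m)\cdot p$ for all $m\in X_\theta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Combining Proposition~\ref{p:entropy} with \eqref{eq:Ep} and \eqref{eq:flux}, we obtain
\begin{align*}
E(m)&=\int_\Omega\dv\Phi(m)+\int_\Omega|p-v\Lambda|^2+\int_\Omega v^2\big(1-|\Lambda|^2\big)\\
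&\geq4\sigma^2\ell+\int_\Omega|p-v\Lambda|^2+\frac18\int_\Omega v^2(a-c)^2\,.
\end{align*}
Assume that $E(m)=4\sigma^2\ell$. Then $p=v\Lambda$ and $v(a-c)=0$ almost everywhere. On $\{v=0\}$ we get $p=0$, hence $2a_x=a_x-b_y=0$. On $\{a=c\}$ we have $\nabla a=0$ almost everywhere. Thus $a$ does not depend on $x$, so that $a\equiv c$ by Lemma~\ref{l:infinity}, and Lemma~\ref{l:1d} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:entropy}]
Set $f=a-c$, and consider the following polynomials in the variable $a$:
\begin{align*}
U=\frac1\sigma+\frac{c}{\sigma^3}f-\frac14f^2,\qquad g=\frac12f^2,\qquad k=\frac32f\,.
\end{align*}
Let $F$ be the primitive of $ak-g$ which vanishes at $a=c$. Let $W$ be the primitive of $U$ for which
\begin{align*}
Y=\big((1-a^2)U\big)'+2W
\end{align*}
satisfies $Y(c)=c/\sigma$, and let $H$ be a primitive of $2aY$. We define
\begin{align*}
\Phi=\big(2b(1-a^2)U+gbv^2,\ \ 2(1-b^2)W-H-Fv^2\big)\,.
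\end{align*}
Since $U(c)=1/\sigma$, we have $\Phi_1(m^\pm)=\pm2\sigma^2$. For $m\in X_\theta$, the relations $a_x=-b_y$ and $aa_y+bb_y=-vv_y$ give
\begin{align*}
&\dv\big(2b(1-a^2)U,\ 2(1-b^2)W-H\big)=U\dv\Sigma_1(m)+2Yvv_y\,,\\
&\dv\big(gbv^2,\,-Fv^2\big)\\
&\qquad=gv^2(b_x+a_y)+(g'-k)\,bv^2a_x+2gbvv_x+(kv^2-2F)\,vv_y\,.
\end{align*}
In view of \eqref{eq:prod}, this means that $\dv\Phi(m)=2v\,\Lambda\cdot p$ with
\begin{align*}
\Lambda=\Big(\big(U+\tfrac12 g\big)v,\ \ \tfrac14(g'-k)\,bv,\ \ (g-U)\,b,\ \ Y-aU+\tfrac12kv^2-F\Big)\,.
\end{align*}

After substituting $v^2=1-a^2-b^2$, the quantity $|\Lambda|^2$ becomes a polynomial in $(a,b)$. The second and fourth components of $\Lambda$ vanish at $a=c$, and $g$ is a multiple of $f^2$. Hence, modulo $f^2$,
\begin{align*}
|\Lambda|^2\equiv U^2(1-a^2)\equiv\Big(\frac1{\sigma^2}+\frac{2c}{\sigma^4}f\Big)(\sigma^2-2cf)\equiv1\,.
\end{align*}
We can therefore write
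\begin{align*}
1-|\Lambda|^2=(a-c)^2\,Q_c(a,b)\qquad\text{on }\Sp^2\,,
\end{align*}
where $Q_c$ is a polynomial of bounded degree whose coefficients depend continuously on $c\in[0,1)$.

For $c=0$ we have $Y=-a/2+5a^3/6$ and $F=a^3/3$, and on $\Sp^2$ we find
\begin{align*}
\Lambda=\xi_1+\frac a4\,\zeta,\qquad\text{where }\zeta=\big(0,\,-\tfrac12bv,\,3ab,\,1-3b^2\big)\,.
\end{align*}
Here $\xi_1\cdot\zeta=-a$ and $|\zeta|^2\leq9b^2(1-b^2)+(1-3b^2)^2=1+3b^2\leq4$. It follows that
\begin{align*}
Q_0=\frac12-\frac{|\zeta|^2}{16}\geq\frac14
\end{align*}
on the closed unit disc. By continuity, $Q_c\geq1/8$ on that disc for all small enough $c$, which is \eqref{eq:Lambda}.
\end{proof}

\section{Streamlines and nonlocal calibration}\label{s:stream}

We now turn to Theorem~\ref{t:main}. It follows from a sharp bound on the last integral in \eqref{eq:reduced}.

\begin{prop}\label{p:stream}
Let $\theta\in(0,\pi/2)$ and let $m\in X_\theta$ be smooth. Assume that $\nabla u$ is bounded, that $\inf_\Omega a>0$, and that $m\to m^\pm$ uniformly as $x\to\pm\infty$. Then
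\begin{align*}
\int_\Omega\big(\dot b^2+q_2^2+c^2v^2\big)\geq4\sigma^2c^2\ell\,.
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\theta=\pi/2$, then $a$ is nonnegative with zero mean, so $a\equiv0$ and Lemma~\ref{l:1d} applies. Assume from now on that $c>0$.

We view $m$ as a periodic map on $\R^2$, let $\gamma_\e$ be the Gaussian kernel at scale $\e$, and set
\begin{align*}
u_\e=u*\gamma_\e,\qquad v_\e=\sqrt{1-|u_\e|^2},\qquad m_\e=(u_\e,v_\e)\,.
\end{align*}
Since $\gamma_\e>0$ and $u$ is not constant, we have $|u_\e|<1$, and $m_\e$ is smooth. The field $u_\e$ is divergence-free with bounded gradient, and $m_\e\to m^\pm$ uniformly as $x\to\pm\infty$ by Lemma~\ref{l:infinity}. The first component of $u_\e$ is positive and tends to $c$ at infinity, so it has a positive lower bound.

To estimate $E(m_\e)$, we use that $v_\e(z)$ is the norm in $L^2(\gamma_\e(h)\,dh)$ of the map $h\mapsto m(z-h)-(u_\e(z),0)$. Differentiating $v_\e^2$ and applying the Cauchy--Schwarz inequality, we get
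\begin{align*}
|\nabla v_\e|^2\leq|\nabla m|^2*\gamma_\e-|\nabla u_\e|^2\,.
\end{align*}
Moreover
\begin{align*}
v_\e^2(z)=(v^2*\gamma_\e)(z)+\frac12\iint|u(z-h)-u(z-h')|^2\,\gamma_\e(h)\gamma_\e(h')\,dh\,dh'\,.
\end{align*}
Integrating over $\Omega$, we deduce that $E(m_\e)\leq(1+C\e^2)E(m)$.

We may thus apply \eqref{eq:reduced} and Proposition~\ref{p:stream} to $m_\e$. As $\e\to0$ we have $u_\e\cdot\nabla u_\e\to u\cdot\nabla u$ in $L^2(\Omega)$, and we obtain
\begin{align*}
E(m)\geq4\sigma^2\ell+\int_\Omega\dot a^2\,.
\end{align*}
If $E(m)=4\sigma^2\ell$, then $\dot a=0$, and therefore $\dv\big((a-c)^2u\big)=0$. Hence $\int_0^\ell a(a-c)^2\,dy$ does not depend on $x$, and it vanishes by Lemma~\ref{l:infinity}. Since $a\geq0$, this forces $a\in\{0,c\}$ almost everywhere. An $H^1_{\mathrm{loc}}$ function with two values is constant, so $a\equiv c$, and we conclude with Lemma~\ref{l:1d}.
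\end{proof}

The rest of the section is devoted to Proposition~\ref{p:stream}. We fix $m$ as in its statement and set $a_0=\inf_\Omega a$. Let $\psi$ be a stream function on $\R^2$, that is, $\psi_y=a$ and $\psi_x=-b$. Then $\psi(x,y+\ell)=\psi(x,y)+c\ell$, and
\begin{align*}
(x,y)\mapsto(x,t)=(x,\psi(x,y))
\end{align*}
is a diffeomorphism from $\Omega$ onto $\R\times\R/c\ell\Z$. From now on we regard $a,b,v,w$ as functions of $(x,t)$, and a prime on a function of $(x,t)$ denotes the derivative in $x$ at fixed $t$. Thus
\begin{align}\label{eq:mises}
\dot h=ah',\qquad h_y=ah_t,\qquad dx\,dy=\frac{dx\,dt}{a}\,.
\end{align}
There are constants $M,\eta,L_0>0$ such that
\begin{align}\label{eq:bounds}
|b'|\leq M,\qquad|b|\leq1-\eta,\qquad \pm b\geq\frac\sigma2\ \text{ for }\pm x\geq L_0\,.
\end{align}

We fix $T_0\in(0,1)$, set $\tau_0=\artanh T_0$, and take $L>L_0+2\tau_0/c$. For $0<\delta<1/4$ we define $\varphi\colon[0,\infty)\to[0,\infty)$ by
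\begin{align*}
\varphi(\rho)=\frac1{\sqrt{1-\rho^2}}\qquad\text{for }\delta\leq\rho\leq1-\delta\,,
\end{align*}
extended linearly on $[0,\delta]$ with $\varphi(0)=0$, and by a constant on $[1-\delta,\infty)$. This function is bounded, Lipschitz and nondecreasing. It satisfies $\varphi(\rho)\leq(1-\rho^2)^{-1/2}$ on $[0,\delta]$, and $\varphi\geq1$ on $[\delta,\infty)$.

The weight $T$ is provided by the next lemma. For orientation, when $b=\sigma\tanh x$ the system \eqref{eq:ode} below is solved on the whole line by $T=\tanh x$ and $\rho=\sigma$. In general, $\rho$ is an averaged amplitude of $b$ which sets the width of the weight.

\begin{lem}\label{l:weight}
If $\delta$ is small enough, then for every $t$ there is a $C^1$ solution $(T,\rho)\colon[-L,L]\to(-1,1)\times(0,1-\delta)$ of
\begin{align}\label{eq:ode}
\begin{cases}
T'=c\,(1-T^2)\,\varphi(\rho)\,,\\
\rho'=-2c\,\varphi(\rho)\,\big(b(\cdot,t)-T\rho\big)\,,
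\end{cases}
\qquad T(\pm L)=\pm T_0\,.
\end{align}
Moreover, there is a Lipschitz function $V$ on $\R/c\ell\Z$ such that these solutions satisfy
\begin{align}\label{eq:envelope}
-2c\int_{-L}^LT\,b_t\,dx=\frac{dV}{dt}(t)\qquad\text{for a.e. }t\,.
\end{align}
\end{lem}

The calibration along each streamline is a function of three independent variables $T\in(-1,1)$, $\rho\in(0,1)$ and $b\in(-1,1)$. We use the notation
\begin{align*}
S=\sqrt{1-T^2},\qquad\D=S^2\partial_T-2(b-T\rho)\,\partial_\rho\,.
\end{align*}

\begin{lem}\label{l:calib}
There is a smooth function $\Theta(T,\rho,b)$ such that $|\Theta|\leq5S$, $|\partial_b\Theta|\leq2\rho$, and
\begin{align}\label{eq:HJ}
S^2v^2-\frac14(\partial_b\Theta)^2\geq\frac{a}{\sqrt{1-\rho^2}}\,\Big(S^2(2b^2+v^2)+\D\Theta\Big)
\end{align}
for all $T\in(-1,1)$, $\rho\in(0,1)$ and $(a,b,v)\in\Sp^2$ with $a>0$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p:stream}]
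By \eqref{eq:mises}, the integral to be estimated is at least $\int_0^{c\ell}I(t)\,dt$, where
\begin{align*}
I(t)=\int_{-L}^L\Big(a\,(b')^2+\frac{q_2^2+c^2v^2}{a}\Big)\,dx\,.
\end{align*}
Fix $t$ such that \eqref{eq:envelope} holds, let $(T,\rho)$ be given by Lemma~\ref{l:weight}, and evaluate $\Theta$ at $(T(x),\rho(x),b(x,t))$. By \eqref{eq:prod} and \eqref{eq:mises} we have $2vq_2=a(w'-4b_t)$. The inequality $q_2^2\geq2cTvq_2-c^2T^2v^2$ and the first equation in \eqref{eq:ode} then give
\begin{align*}
\frac{q_2^2+c^2v^2}{a}\geq\frac{c^2S^2v^2}{a}+c\,(Tw)'-c^2\varphi(\rho)\,S^2w-4c\,Tb_t\,.
\end{align*}
The system \eqref{eq:ode} also implies $\Theta'=\partial_b\Theta\,b'+c\,\varphi(\rho)\D\Theta$, so that
\begin{align*}
a\,(b')^2\geq c\,\partial_b\Theta\,b'-\frac{c^2}{4a}(\partial_b\Theta)^2
=c\,\Theta'-c^2\varphi(\rho)\,\D\Theta-\frac{c^2}{4a}(\partial_b\Theta)^2\,.
\end{align*}
Adding these two inequalities and using \eqref{eq:envelope}, we find
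\begin{align*}
I(t)\geq c\,\big[Tw+\Theta\big]_{x=-L}^{x=L}+2\,\frac{dV}{dt}+c^2\int_{-L}^L\frac{\mathcal R}{a}\,dx\,,
\end{align*}
where
\begin{align*}
\mathcal R=S^2v^2-\frac14(\partial_b\Theta)^2-a\,\varphi(\rho)\,\big(S^2w+\D\Theta\big)\,.
\end{align*}
At points where $\delta\leq\rho<1-\delta$ we have $\mathcal R\geq0$ by \eqref{eq:HJ}. At the other points $\rho<\delta$, and $\varphi(\rho)=\lambda(1-\rho^2)^{-1/2}$ for some $\lambda\in[0,1]$. There \eqref{eq:HJ} yields
\begin{align*}
\mathcal R\geq(1-\lambda)\Big(S^2v^2-\frac14(\partial_b\Theta)^2\Big)\geq-\delta^2\,.
\end{align*}
We have shown that, for a.e.\ $t$,
\begin{align*}
I(t)\geq c\,T_0\big(w(L,t)+w(-L,t)\big)-10\sqrt{1-T_0^2}-\frac{2L\delta^2}{a_0}+2\,\frac{dV}{dt}\,.
\end{align*}
The last term has zero integral over $(0,c\ell)$ since $V$ is periodic. After integrating, we let first $\delta\to0$, then $L\to\infty$, and finally $T_0\to1$. Since $w(\pm L,\cdot)\to2\sigma^2$ uniformly, the resulting lower bound is $4c\sigma^2\cdot c\ell$.
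\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weight}]
\emph{Existence.} In terms of $\tau=\artanh T$, the first equation of \eqref{eq:ode} reads $\tau'=c\varphi(\rho)$. We solve the Cauchy problem with $\tau(-L)=-\tau_0$ and $\rho(-L)=\rho_0\geq0$. Since $|\rho'|\leq C_\delta(1+\rho)$, the solution exists on $[-L,L]$, and it depends continuously on $\rho_0$. If $\rho_0=0$, then $\rho\equiv0$ and $\tau(L)=-\tau_0$. If $\rho_0>0$, then $\rho>0$ by uniqueness. If $\rho_0$ is large, then $\rho\geq1$ on $[-L,L]$, and $\tau(L)\geq-\tau_0+2cL>\tau_0$. Hence some $\rho_0>0$ gives $\tau(L)=\tau_0$.

\medskip

\emph{Upper bound on $\rho$.} Assume that $\delta\leq\min(\sigma/4,\eta/2)$. On $[L_0,L]$, the bounds \eqref{eq:bounds} show that $\rho'<0$ wherever $\rho\leq\sigma/4$. If we had $\rho(L)\geq\sigma/4$, it would follow that $\rho\geq\sigma/4$ on the whole of $[L_0,L]$, and then
\begin{align*}
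\tau(L)-\tau(L_0)\geq c\,(L-L_0)>2\tau_0\,.
\end{align*}
This is impossible, since $\tau$ increases from $-\tau_0$ to $\tau_0$. Thus $\rho(L)<\sigma/4$. In the same way $\rho(-L)<\sigma/4$, because on $[-L,-L_0]$ we have $\rho'>0$ wherever $\rho\leq\sigma/4$.

Suppose now that $\max\rho\geq1-\delta$. The maximum is attained at an interior point. At that point the function $e=b-T\rho$ vanishes, and $e'\geq0$, since otherwise $\rho$ would increase immediately to the right. These two facts read
\begin{align*}
|T|=\frac{|b|}{\rho}\leq1-\frac\eta2\qquad\text{and}\qquad c\,(1-T^2)\,\rho\,\varphi(\rho)\leq b'\leq M\,.
\end{align*}
As $\rho\geq1/2$ and $\varphi(\rho)\geq(2\delta)^{-1/2}$, they imply $c\eta\leq4M\sqrt{2\delta}$. This fails for $\delta$ small enough, independently of $t$.

\medskip

\emph{Minimality.} Let $R$ solve $dR/dP=\varphi(R)$ with $R(0)=\delta$. It is an increasing, convex, $C^1$ bijection from $\R$ onto $(0,\infty)$. We define
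\begin{align*}
\mathcal L(T,\xi)=\sup_{P\in\R}\big(P\xi-c\,(1-T^2)R(P)\big)\,.
\end{align*}
On the set of functions $\widetilde T\in C^1([-L,L];(-1,1))$ with $\widetilde T(\pm L)=\pm T_0$, we consider the functional
\begin{align*}
J_t(\widetilde T)=\int_{-L}^L\Big(\mathcal L(\widetilde T,\widetilde T')-2c\,\widetilde T\,b(x,t)\Big)\,dx\ \in(-\infty,+\infty]\,.
\end{align*}
Let $(T,\rho)$ solve \eqref{eq:ode} and set $P=R^{-1}(\rho)$, so that $P'=-2c(b-T\rho)$. By the first equation in \eqref{eq:ode} and the convexity of $R$, the supremum defining $\mathcal L(T,T')$ is attained at this $P$. Using the same $P$ to bound $\mathcal L(\widetilde T,\widetilde T')$ from below, and integrating by parts, we get
\begin{align*}
J_t(\widetilde T)-J_t(T)
&\geq\int_{-L}^L\Big(P\,(\widetilde T-T)'+c\rho\,(\widetilde T^2-T^2)-2c\,b\,(\widetilde T-T)\Big)\,dx\\
&=c\int_{-L}^L\rho\,(\widetilde T-T)^2\,dx\geq0\,.
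\end{align*}
Hence $T$ minimizes $J_t$. The function $V(t)=\min J_t$ is finite and $c\ell$-periodic. Testing $J_s$ with the minimizer $T$ of $J_t$ gives
\begin{align*}
V(s)-V(t)\leq-2c\int_{-L}^LT(x)\,\big(b(x,s)-b(x,t)\big)\,dx\qquad\text{for all }s,t\,.
\end{align*}
Since $b$ is smooth, $V$ is Lipschitz. Letting $s\to t$ from both sides, we obtain \eqref{eq:envelope} at every point where $V$ is differentiable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:calib}]
We write $n(s)=\sqrt{1-s^2}$ and
\begin{align*}
\beta=T\rho,\qquad e=b-\beta,\qquad n_0=n(\beta),\qquad K=\frac2{n_0}\int_\beta^bn(s)\,ds\,,
\end{align*}
and we define
\begin{align*}
\Theta=S^2\rho\,(K+\beta)\,.
\end{align*}
Since $|K|\leq\pi/n_0$ and $S\leq n_0$, we have $|\Theta|\leq5S$ and $\partial_b\Theta=2S^2\rho\,n(b)/n_0\in[0,2\rho]$. To prove \eqref{eq:HJ} we introduce
\begin{align*}
z=\frac{n(b)}{n_0}>0,\qquad\kappa=\frac{1-\rho^2}{n_0^2}\in(0,1],\qquad r=\frac a{\sqrt{1-\rho^2}}>0\,.
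\end{align*}
With this notation,
\begin{align}\label{eq:relations}
S^2\rho^2=(1-\kappa)\,n_0^2,\qquad b^2-\beta^2=n_0^2(1-z^2),\qquad v^2=n_0^2(z^2-\kappa r^2)\,.
\end{align}
In particular,
\begin{align}\label{eq:lhs}
v^2-\frac{(\partial_b\Theta)^2}{4S^2}=v^2-(1-\kappa)\,n_0^2z^2=\kappa n_0^2\,(z^2-r^2)\,.
\end{align}
Next, we have
\begin{align*}
\D(S^2\rho)=-2S^2b,\qquad\D\beta=S^2\rho-2Te,\qquad\partial_\beta(K+\beta)=\frac{\beta K}{n_0^2}-1\,,
\end{align*}
and therefore
\begin{align*}
\frac{\D\Theta}{S^2}
&=-2b\,(K+\beta)+\big((1-\kappa)\,n_0^2-2\beta e\big)\Big(\frac{\beta K}{n_0^2}-1\Big)\\
&=-\Big(\frac{2e}{n_0^2}+(1+\kappa)\beta\Big)K-2\beta^2-(1-\kappa)\,n_0^2\,.
\end{align*}
Together with \eqref{eq:relations} and \eqref{eq:lhs}, this gives
\begin{align*}
&2b^2+v^2+\frac{\D\Theta}{S^2}=\kappa n_0^2\,(z^2-r^2)-G\,,\\
&\text{where }G=\frac{2eK}{n_0^2}-(1+\kappa)\big(b^2-\beta^2-\beta K\big)\,.
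\end{align*}
Consequently, \eqref{eq:HJ} is equivalent to
\begin{align}\label{eq:goal}
\frac{G}{n_0^2}\geq\kappa\,\frac{(1-r)(r^2-z^2)}{r}\,.
\end{align}

\medskip

\emph{Case 1: $z\geq1$.} Here $|b|\leq|\beta|$, so $n(s)\geq n_0$ for $s$ between $\beta$ and $b$, and $eK\geq2e^2$. Moreover
\begin{align*}
b^2-\beta^2-\beta K
&=\frac2{n_0}\int_\beta^b\big(sn_0-\beta n(s)\big)\,ds\\
&=\frac2{n_0}\int_\beta^b(s-\beta)\,\frac{1+n_0n(s)+\beta s}{n_0+n(s)}\,ds\leq\frac{e^2}{n_0^2}\,,
\end{align*}
because the numerator in the last integral lies in $[0,2]$. Thus $G\geq2e^2/n_0^2$. We also have
\begin{align*}
0\leq n(b)-n_0=\frac{\beta^2-b^2}{n(b)+n_0}\leq\frac{|e|}{n_0}\,,
\end{align*}
so that $G/n_0^2\geq(z-1)^2$. This implies \eqref{eq:goal}, since $\kappa\leq1$ and
\begin{align*}
r(z-1)^2-(1-r)(r^2-z^2)=(z-r)^2+r(r-1)^2\geq0\,.
\end{align*}

\medskip

\emph{Case 2: $z<1$.} The quantities in \eqref{eq:goal} are invariant under $(b,\beta)\mapsto(-b,-\beta)$, so we may assume that $b>|\beta|$. Set $\mu=(b+\beta)/2>0$ and
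\begin{align*}
A_0=\int_\beta^bn(s)\,ds,\qquad A_1=\int_\beta^bs\,n(s)\,ds=\frac{n_0^3}3(1-z^3)\,.
\end{align*}
Since $n(\mu+s)\leq n(\mu-s)$ for $0\leq s\leq e/2$, we have $A_1\leq\mu A_0$. As $\beta=\mu-e/2$, it follows that $\beta K\geq(2A_1-eA_0)/n_0$. Using $1+\kappa\leq2$, we deduce
\begin{align*}
G\geq\frac{2eA_0\,(1+\beta^2)}{n_0^3}+(1+\kappa)\Big(\frac{2A_1}{n_0}-n_0^2(1-z^2)\Big)\,.
\end{align*}
Now $1+\beta^2\geq b^2+\beta^2\geq2\mu^2$, so the first term is at least
\begin{align*}
\frac{4e\mu A_1}{n_0^3}=\frac23\,n_0^2\,(1-z^2)(1-z^3)\,.
\end{align*}
Hence
\begin{align}
\frac{3G}{n_0^2}
&\geq2(1-z^2)(1-z^3)-(1+\kappa)(1-z)^2(1+2z)\nonumber\\
&\geq(1-z)^2\big((1-\kappa)(1+2z)+4z^2\big)\,.\label{eq:G}
\end{align}
In particular $G\geq0$, and it only remains to prove \eqref{eq:goal} when its right-hand side is positive, that is, when $z<r<1$.

Let $\lambda=z/r\in(0,1)$. The condition $v^2\geq0$ in \eqref{eq:relations} gives $\kappa\leq\lambda^2$, so the right-hand side of \eqref{eq:goal} is at most
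\begin{align*}
\lambda z\,(1-r)(1-\lambda^2)\,.
\end{align*}
We bound $(1-z)^2$ from below in two ways. On the one hand $(1-z)^2\geq(1-z)(1-r)$. On the other hand
\begin{align*}
(1-z)^2=\big((1-\lambda)+\lambda(1-r)\big)^2\geq4\lambda(1-\lambda)(1-r)\geq2\lambda(1-\lambda^2)(1-r)\,.
\end{align*}
Applying these to the two terms of \eqref{eq:G}, with $1-\kappa\geq1-\lambda^2$, we obtain
\begin{align*}
\frac{3G}{n_0^2}
&\geq(1-r)(1-\lambda^2)\big((1-z)(1+2z)+8\lambda z^2\big)\\
&\geq\lambda\,(1-r)(1-\lambda^2)\,(1+z+6z^2)\,.
\end{align*}
Since $1+z+6z^2\geq3z$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
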